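\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\def\eps{\varepsilon}
\def\E{\mathbb{E}}

\begin{document}
\title{The dynamical critical exponent of the model $A$ to order $1/n^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dynamical exponent $z$ of the $O(n)$-symmetric model $A$ is
obtained in the second order of the $1/n$-expansion for all
dimensions $2<d<4$. The new coefficient is an explicit convergent
integral with no regulator left in it. It determines the $1/n^2$
part of every order of the expansion in $\eps=4-d$, including the
orders beyond the five loops known at present. The integral is
evaluated analytically near $d=4$, where it reproduces the two- and
three-loop results, and near $d=2$, where it agrees with the
nonlinear $\sigma$-model.
\end{abstract}

\section*{Introduction}
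Critical exponents of the $n$-component model can be expanded in
$\eps=4-d$ or in $1/n$. The two expansions complement each other,
since one order in $1/n$ contains a part of every order in $\eps$.

For the dynamical exponent $z$ of the model $A$ the $\eps$-expansion
has advanced steadily. Two loops were calculated in~\cite{HHM} and
three in~\cite{AV}. The four-loop term was found numerically
in~\cite{ANS}, refined in~\cite{red} and recently obtained
analytically~\cite{an}. The record is the numerical five-loop
result~\cite{five}. The $1/n$-expansion of $z$, to our knowledge,
has stayed at the first order found in 1972~\cite{HHM}. This is the
order used as a test in~\cite{ANS,red,an} and partially resummed
in~\cite{Mor}. By contrast, the static exponent $\eta$ is known to
order $1/n^3$~\cite{Abe,VPH}. The static methods rely on power-law
propagators, whereas in dynamics the propagator of the auxiliary
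field is a transcendental function of $\omega/q^2$.

In this paper we find the second order. We carry out the time
integrations in the six graphs that contribute and combine the
graphs so that their subdivergences cancel in the integrand. The
result is given by (\ref{I}), (\ref{main}) and (\ref{z}). The
derivation makes the usual assumptions of the renormalization group
(RG): dynamical scaling holds order by order, and exponents do not
depend on the cutoff.

\section{Model}
We consider the Langevin equation for an $n$-component field,
\begin{equation}
\partial_t\psi=-\frac{\delta H}{\delta\psi}+\xi,\qquad
H=\int d^dx\left[\frac12(\partial\psi)^2+\frac{\tau}{2}\psi^2
+\frac g8(\psi^2)^2\right],
\end{equation}
with white noise $\xi$ of intensity 2. The factor $S_d/(2\pi)^d$,
where $S_d$ is the area of the unit sphere, is absorbed in $g$. Thus
$\int_p$ means $\int_0^\infty p^{d-1}dp$ together with the average
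over directions.

Let $G(k,s)$ be the Laplace transform in time of the response
function. At the critical point $G^{-1}$ is $k^{2-\eta}$ times a
function of $s/k^z$. For $k$ much less than the cutoff $\Lambda$ it
follows that
\begin{equation}\label{M}
M(k)\equiv\partial_sG^{-1}(k,s)\big|_{s=0}\propto(\Lambda/k)^{\gamma},
\qquad \gamma=z-2+\eta .
\end{equation}
This $\gamma$ is the quantity $\gamma^*$ of~\cite{ANS}. We write
$\gamma=\gamma_1/n+\gamma_2/n^2+\dots$, and similarly for $\eta$
and for $M=1+M_1/n+M_2/n^2+\dots$

The time integrations are usually done by summing time
versions~\cite{V}. These can be grouped by static
graphs~\cite{red}; for equal times see also~\cite{GH,BCG}. We use
the following form of this grouping as a tool, and prove it for
completeness. Give each line of a static graph $\Gamma$, with
propagator $1/e$, $e=p^2+\tau$, an independent random length,
exponentially distributed with rate $e$. Let $T_\Gamma$ be the length
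of the shortest path between the external vertices, and $w_\Gamma$
the static integrand. Then
\begin{equation}\label{rule}
G^{-1}=s+k^2+\tau-\sum_\Gamma\int w_\Gamma\,\E e^{-sT_\Gamma},\qquad
M=1+\sum_\Gamma\int w_\Gamma\,\E T_\Gamma ,
\end{equation}
where the sums run over 1-irreducible graphs and $\E$ is the average
over lengths.

To prove this, take $\tau>0$ and a cutoff. For a monomial $\Phi$ in
the Fourier modes of $\psi$, join all legs of $\Phi$ into one root
vertex in the static graphs of $\langle\Phi\psi\rangle$. Put
$c_\Phi(t)=\sum\int w_\Gamma P_\Gamma(t)$, where $P_\Gamma(t)$ is the
probability that the external point of $\psi$ is farther than $t$
from the root. The exponential distribution has no memory, so
\[
\partial_tP_\Gamma=\sum_{\ell}e_\ell\,(P_{\Gamma/\ell}-P_\Gamma).
\]
Here $\ell$ runs over the legs of $\Phi$, and $\Gamma/\ell$ is the
graph with the corresponding line contracted. The second term is the
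action of the linear force on $\Phi$. In the first term $e_\ell$
cancels the propagator of $\ell$. A line ending at an interaction
vertex then gives the cubic force, a line ending at another leg of
$\Phi$ gives $\delta^2\Phi/\delta\psi^2$, and a line ending at the
external point gives zero. Hence $\partial_tc_\Phi=c_{L\Phi}$, where
$L$ is the generator of the Langevin process, and
$c_\Phi(0)=\langle\Phi\psi\rangle$. This system is triangular in the
order in $g$ and the degree of $\Phi$, so its solution is unique and
$c_\Phi(t)=\langle\Phi(t)\psi(0)\rangle$. By the
fluctuation--dissipation theorem the response is $-\partial_tc_\psi$,
which gives $G=\sum\int w_\Gamma\E e^{-sT_\Gamma}$. Lengths add along
a chain of 1-irreducible parts, and (\ref{rule}) follows.

The averages are found by growing a ball from one
terminal~\cite{Kul}. The next vertex is reached after an exponential
time whose rate is the sum of the rates of the boundary lines. It is
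reached through a given line with probability proportional to the
rate of that line. We need two cases. If a two-terminal subgraph with
$w\,\E e^{-sT}=w(s)$ is put in parallel with a line of rate $e$, then
\begin{equation}\label{par}
w(s)\ \longrightarrow\ \frac{w(0)+s\,w(s+e)/e}{s+e}.
\end{equation}
The second case is the bridge. It has two paths, with successive
rates $e_1,e_3$ and $e_2,e_4$, whose midpoints are joined by a rung
of rate $e_5$. Three steps of the growth give
\begin{equation}\label{bridge}
\E e^{-sT}=\frac{(e_1+e_2)(e_3+e_4)-\dfrac{s\,e_1e_4}{s+e_2+e_3+e_5}
-\dfrac{s\,e_2e_3}{s+e_1+e_4+e_5}}{(s+e_1+e_2)(s+e_3+e_4)} .
\end{equation}

We now pass to the $1/n$-expansion at the critical point. Each
quartic vertex is split into two halves joined by a line of weight
$-g$ and zero length, and chains of bubbles are summed into
$\sigma$-lines. By (\ref{par}) the bubble is
\begin{equation}\label{Pi}
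\Pi(q,s)=\int_p\frac{e+e'}{ee'(s+e+e')}
=\frac{\Gamma(d/2)\Gamma(\eps/2)}{2}\int_0^1dy
\left[\frac{y\,((2-y)q^2+2s)}{4}\right]^{-\eps/2},
\end{equation}
where $e=p^2$ and $e'=(p+q)^2$. A $\sigma$-line equals
$-g/(1+ng\Pi/2)$. The coupling drops out in the critical region,
leaving $-U/n$ with $U=2/\Pi$. Since $\Pi$ is a Stieltjes function of
$s$, its inverse has the representation~\cite{SSV}
\begin{equation}\label{V}
U(q,s)=U(q,0)+sV(q,s),\qquad
V(q,s)=\int\frac{d\rho_q(\lambda)}{s+\lambda},
\end{equation}
with a positive measure on $\lambda\ge q^2/2$. At large $s$ we have
$V\sim s^{1-d/2}$.

At finite $g$ the same representation holds with a finite measure.
It says that a $\sigma$-line is a linear combination of a line of
zero length and lines with rates $\lambda$. So we may calculate an
average as if the line had a rate $\lambda$, and then substitute
\begin{equation}\label{sub}
U(q,0)\,f(\lambda)\ \longrightarrow\ U(q,0)f(\infty)
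-\int d\rho_q(\lambda)\,[f(\lambda)-f(\infty)] .
\end{equation}
The limit $g\to\infty$ is taken in the resulting integrals, which
converge for $d>2$. As the cutoff we attach to each $\sigma$-line a
smooth factor $\chi(q)$, equal to one for $q<\Lambda$ and to zero for
$q>2\Lambda$. Tadpoles and the values of self-energy insertions at
$k=s=0$ are absorbed in $\tau$.

In the first order there is one graph, a $\sigma$-line in parallel
with a $\psi$-line. At $k=0$ formula (\ref{par}) gives for $M_1$ the
integrand $m(q)=V(q,q^2)/q^2=\gamma_1q^{-d}$, where
\begin{equation}\label{g1}
\gamma_1=U(1,1)-U(1,0).
\end{equation}
Together with $\eta_1=\eps\,U(1,0)/d$ this is the result
of~\cite{HHM}.

\section{Graphs of the second order}
The graphs are those of the static calculation~\cite{Abe,V}. In A, B
and C the open $\psi$-line carries two nested $\sigma$-lines, two
crossed $\sigma$-lines, or three $\sigma$-lines ending on a triangle.
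In D, E and F the $\sigma$-line of the first-order graph is
corrected. We write their contributions to $M_2$ at $k=0$ as
$\int_{q_1}\int_{q_2}I_{\rm A}$, and so on, omitting the factors
$\chi$.

Let ${\bf q}_1+{\bf q}_2+{\bf q}_3=0$, $x_i=q_i^2$,
$U_i(s)=U(q_i,s)$ and $V_i(s)=V(q_i,s)$. Define
\begin{gather*}
W_i(s)=\frac{V_i(s)-V_i(x_i)}{s-x_i},\qquad
X_i(s)=\frac{W_i(s)-V_i'(x_i)}{s-x_i},\\
f*h=\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,
f(x_3/2+i\omega)\,h(x_3/2-i\omega).
\end{gather*}
The spectral densities of $W_i$ and $X_i$ are those of $V_i$
multiplied by $-(x_i+\lambda)^{-1}$ and $(x_i+\lambda)^{-2}$. Also
$(s+\lambda_1)^{-1}*(s+\lambda_2)^{-1}=(x_3+\lambda_1+\lambda_2)^{-1}$.

\paragraph{Graph A.}
The static weight is $U_1(0)U_2(0)/(x_1^2x_3)$. A line of rate
$\lambda_1$ is in parallel with a chain of rates $x_1$,
$x_3+\lambda_2$, $x_1$, so that
\[
\E T=\frac1{x_1+\lambda_1}+\frac{x_1}{(x_1+\lambda_1)^2}
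+\frac{x_1^2}{(x_1+\lambda_1)^2(x_3+\lambda_1+\lambda_2)} .
\]
The mass counterterm has $-1/x_2$ in place of $1/x_3$ in the weight,
and lacks the last term of $\E T$. By (\ref{sub}),
\begin{equation}\label{A}
I_{\rm A}=\frac{U_2(0)}{x_1^2}\left(\frac1{x_3}-\frac1{x_2}\right)
\left[x_1V_1'(x_1)-V_1(x_1)\right]+\frac{X_1*V_2}{x_3}.
\end{equation}

\paragraph{Graph B.}
This is the bridge with
$(e_1,\dots,e_5)=(x_1,\lambda_1,\lambda_2,x_2,x_3)$ and weight
$U_1(0)U_2(0)/(x_1x_2x_3)$. Differentiating (\ref{bridge}) at $s=0$
and applying (\ref{sub}), we get
\begin{equation}\label{B}
I_{\rm B}=\frac1{x_1x_2x_3}\left[\frac{U_1(x_1)U_2(x_2)}{x_1+x_2+x_3}
-V_1(x_1)U_2(0)-U_1(0)V_2(x_2)\right]+\frac{W_1*W_2}{x_3}.
\end{equation}

\paragraph{Graph C.}
Consider first the triangle, with the momentum ${\bf q}_i$ entering
at the vertex $i$. Its lines have the rates $e_{12}=p^2$,
$e_{13}=(p+q_1)^2$ and $e_{23}=(p-q_2)^2$. Two steps of the growth
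give the weighted joint Laplace transform of the distances from the
vertex 1 to the vertices 2 and 3:
\begin{equation}\label{Y}
Y(s_2,s_3)=\int_p\frac{1}{s_2+s_3+e_{12}+e_{13}}
\left[\frac{e_{12}^{-1}+e_{23}^{-1}}{s_2+e_{12}+e_{23}}
+\frac{e_{13}^{-1}+e_{23}^{-1}}{s_3+e_{13}+e_{23}}\right].
\end{equation}
Attach the three $\sigma$-lines and let $r_{ij}$ be the distances
between their free ends. The weighted average of
$e^{-s_2r_{12}-s_3r_{13}}$ is $-\Theta/n^2$, where
\begin{equation}
\Theta(s_2,s_3)=U_1(s_2+s_3)\,U_2(s_2)\,U_3(s_3)\,Y(s_2,s_3).
\end{equation}
The open line passes through the ends 1, 3, 2 in this order. Its two
segments have lengths $l_1,l_2$ with rates $x_1,x_2$, and
\[
T=\min(l_1+l_2,\ l_1+r_{23},\ r_{13}+l_2,\ r_{12}).
\]
Fix the $r_{ij}$ and let $t<r_{12}$. The triangle inequality gives
$(t-r_{13})_++(t-r_{23})_+\le t$, and integration over $l_1,l_2$
yields
\[
{\rm Prob}(T>t)=\frac{x_2}{x_2-x_1}\,
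e^{-x_1\min(t,r_{13})-x_2(t-r_{13})_+}+(1\leftrightarrow2).
\]
The integral of the displayed term over $0<t<r_{12}$ is
\[
\frac{x_2}{x_2-x_1}\,\frac{1-e^{-x_1r_{12}}}{x_1}
+x_2\,e^{-x_1r_{13}}\int\frac{d\omega}{2\pi}\,
\frac{e^{-i\omega(r_{12}-r_{13})}-1}{i\omega(x_1-i\omega)(x_2-i\omega)},
\]
as one checks by residues for either sign of $r_{12}-r_{13}$.
Averaging over the $r_{ij}$ we obtain
\begin{gather}\label{C}
I_{\rm C}=-\frac{1}{x_1x_2}\left\{\frac{x_2}{x_2-x_1}\,
\frac{\Theta(0,0)-\Theta(x_1,0)}{x_1}+J+(1\leftrightarrow2)\right\},\\
J=x_2\int\frac{d\omega}{2\pi}\,
\frac{\Theta(i\omega,x_1-i\omega)-\Theta(0,x_1)}
{i\omega(x_1-i\omega)(x_2-i\omega)} .\nonumber
\end{gather}
Here $(1\leftrightarrow2)$ is the sum of both preceding terms with
${\bf q}_1$ and ${\bf q}_2$ exchanged. The function $\Theta(s,0)$ is
symmetric under this exchange, so there is no pole at $x_1=x_2$.

\paragraph{Graphs D, E, F.}
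Each of these adds a term $n^{-1}\int_{q_2}P(s)$ to $\Pi(q_1,s)$.
Varying $m(q_1)$ gives
\begin{equation}\label{DEF}
I_{j}=\frac{U_1(0)^2P_j(0)-U_1(x_1)^2P_j(x_1)}{2x_1^2},
\qquad j={\rm D,E,F}.
\end{equation}
In D a self-energy is inserted in either line of the bubble. By
(\ref{par}) the integrand of the subtracted self-energy is
\[
S(p,s)=\overline{U_2(0)\left(\frac1{x_2}-\frac1{e'}\right)
-\frac{s\,V_2(s+e')}{e'}},\qquad e'=(p+q_2)^2,
\]
where the bar is the average over the directions of ${\bf q}_2$. A
second use of (\ref{par}), with $e=(p+q_1)^2$, gives
\begin{equation}\label{D}
P_{\rm D}(s)=2\int_p\frac1{s+e}\left[\frac{S(p,0)}{p^4}
+\frac{s}{e}\,\frac{S(p,s+e)}{(s+e+p^2)^2}\right].
\end{equation}
In E the bubble has a $\sigma$-rung. Put $e_1=p^2$, $e_2=(p+q_1)^2$,
$e_3=(p+q_2)^2$ and $e_4=(p+q_1+q_2)^2$. Then (\ref{bridge}) and
(\ref{sub}) give
\begin{multline}\label{E}
P_{\rm E}(s)=-\int_p\frac{1}{e_1e_2e_3e_4(s+e_1+e_2)(s+e_3+e_4)}
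\Big[U_2(0)(e_1+e_2)(e_3+e_4)\\
+s\,e_1e_4V_2(s+e_2+e_3)+s\,e_2e_3V_2(s+e_1+e_4)\Big].
\end{multline}
In F two triangles are joined by two $\sigma$-lines. A shortest path
uses exactly one of these lines, so $T=\min(T_2,T_3)$. The weighted
joint transform of $T_2,T_3$ is
\[
f(s_2,s_3)=Y(s_2,s_3)^2\,U_2(s_2)\,U_3(s_3).
\]
We have $e^{-sT}=e^{-sT_2}+e^{-sT_3}
-s\int_0^\infty dt\,e^{-st}\theta(t-T_2)\theta(t-T_3)$. By Parseval's
formula,
\begin{equation}\label{F}
P_{\rm F}(s)=f(s,0)+f(0,s)-s\int\frac{d\omega}{2\pi}\,
\frac{f(s/2+i\omega,s/2-i\omega)}{s^2/4+\omega^2},
\end{equation}
and $P_{\rm F}(0)=f(0,0)$. All frequency integrals above converge,
because $U\sim|\omega|^{2-d/2}$ and $Y\sim|\omega|^{d/2-3}$ on their
contours.

\section{Calculation of the exponent}
By (\ref{M}), $\gamma_2$ is the coefficient of $\ln(\Lambda/k)$ in
$M_2-M_1^2/2$. The graphs B, C and the product $M_1^2$ are symmetric
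in $q_1,q_2$. We restrict them to $q_2>q_1$ and double them. At $k=0$
the full integrand is then
\begin{equation}\label{I}
I=I_{\rm A}+I_{\rm D}+I_{\rm E}+I_{\rm F}
+\theta(q_2-q_1)\left[2I_{\rm B}+2I_{\rm C}-m(q_1)m(q_2)\right].
\end{equation}
It is homogeneous of degree $-2d$. We set $q_1=1$, $q_2=Q$, and show
that its angular average is integrable over $Q$.

At $Q\to0$ the most singular terms are $I_{\rm A}\sim Q^{2-d}$,
$P_{\rm D}\sim Q^{-2}$ and $P_{\rm F}\sim Q^{d-4}$. At $q_3\to0$ the
singularities are $q_3^{-2}$ and $q_3^{d-4}$, and $P_{\rm E}$ has one
more of the latter type at ${\bf q}_2={\bf q}_1$. All are integrable
for $d>2$.

At $Q\to\infty$ we expand the one-loop integrals in the regions of
soft and hard momenta~\cite{BS}. The hard regions involve the
dimensionally continued integrals
$\int_pp^{-2a}(p+q)^{-2b}=C_{ab}\,\Pi(q,0)\,q^{4-2a-2b}$, with
\[
C_{21}=-(d-3),\qquad C_{22}=(d-3)(d-6),\qquad C_{31}=(d-3)(d-4)/2 .
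\]
Write $\Pi=\Pi(1,s)$, $V'=\partial_sV(1,s)|_{s=1}$,
$c=U(1,0)Q^{-d}$, $\alpha=\eps c/d$ and $\beta=m(Q)$. The leading
terms of the subgraphs are
\[
S(p,s)\simeq-\alpha p^2-\beta s,\qquad
Y\simeq\left[\Pi(1,s_2+s_3)-(d-3)\Pi(Q,0)\right]/Q^2 .
\]
Substituting them, and adding the hard regions of (\ref{D}) and
(\ref{E}), we find
\begin{align}
I_{\rm A}&\simeq-\alpha\gamma_1+(\alpha-\beta)V',\qquad
I_{\rm B}\simeq-c\gamma_1,\qquad
I_{\rm C}\simeq-2(d-3)c\gamma_1,\nonumber\\
P_{\rm D}&\simeq-2\alpha\Pi+(\beta-\alpha)s\,\partial_s\Pi
-4C_{31}Q^{-4},\nonumber\\
P_{\rm E}&\simeq-2c\,\Pi-2C_{22}Q^{-4},\label{as}\\
P_{\rm F}&\simeq U_2(0)^2Q^{-4}\,\Pi^2-4(d-3)c\,\Pi
+4C_{21}^2Q^{-4}.\nonumber
\end{align}
The largest terms, of order $Q^{4-2d}$, drop out because $U\Pi=2$.
Indeed, the term $\Pi^2$ in $P_{\rm F}$ gives zero in (\ref{DEF}),
and the soft part of $Y$ gives a constant $\Theta$, for which
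(\ref{C}) vanishes. Corrections of relative order $1/Q$ are odd in
${\bf q}_2$ and average to zero. The terms omitted from $I$ are
therefore $O(Q^{2-2d})$, up to logarithms.

A term $\kappa\Pi$ in $P$ contributes $-\kappa\gamma_1$ to
(\ref{DEF}). So the terms of order $Q^{-d}$ in $I_{\rm E}$ and
$I_{\rm F}$ cancel those in $2I_{\rm B}$ and $2I_{\rm C}$,
respectively. The term of this order in $I_{\rm D}$ is
$2\alpha\gamma_1+(\beta-\alpha)(\gamma_1+V')$. Together with
$I_{\rm A}$ it gives $\beta\gamma_1$, which cancels $m(1)m(Q)$.
Finally, $-4C_{31}-2C_{22}+4C_{21}^2=8(d-3)$. Hence the angular
average is
\begin{equation}\label{tail}
\overline I=-B\,Q^{-4}+O(Q^{2-2d}),\qquad
B=4(d-3)\left[U(1,1)^2-U(1,0)^2\right],
\end{equation}
again up to logarithms. This is integrable for $2<d<4$.

The cancellations persist when $k$ and $\chi$ are restored. The terms
that cancel each other carry the same cutoff factor: $\chi(q_2)^2$
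for C and F, and $\chi(q_2)$ for the others. For
$q_2\gg\max(q_1,k)$ the hard subgraphs are local insertions in the
first-order graph, and they are of three kinds.
\begin{itemize}
\item A vertex factor multiplies the two ends of the $\sigma$-line
and the two ends of $\Pi$ equally, so it drops out.
\item A constant added to $U$ is a line of zero length, and does not
contribute to $M$.
\item The term $(\alpha p^2+\beta s)/n$ in the inverse propagator
rescales the field and the time. It multiplies the first-order
integrand by $1+\beta/n$, which is compensated by $-M_1^2/2$.
\end{itemize}
None of these statements depends on $k$. So the regions where the
momenta differ greatly in size are suppressed by a power, and the
only logarithm comes from the common dilatation of $q_1$ and $q_2$
between $k$ and $\Lambda$. In this range $k$ and $\chi$ may be
dropped, and we arrive at
\begin{equation}\label{main}
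\boxed{\ \gamma_2=\int_0^\infty dQ\,Q^{d-1}\,\overline I
=-\frac{B}{\eps}+\int_0^\infty dQ\,Q^{d-1}
\left[\,\overline I+\frac{B\,\theta(Q-1)}{Q^4}\right].\ }
\end{equation}
The last integral converges also near $d=4$, and can be expanded in
$\eps$ under the integral sign.

\paragraph{Comparison with the $\eps$-expansion.}
The first two terms of $R=\gamma/\eta-1$ do not depend on
$n$~\cite{AV,ANS}. Since~\cite{V}
\[
\eta=\frac{(n+2)\eps^2}{2(n+8)^2}\left[1+
\left(\frac{6(3n+14)}{(n+8)^2}-\frac14\right)\eps+O(\eps^2)\right],
\]
we must find $\gamma_2/\gamma_1=-14+18\eps+O(\eps^2)$.

Put $\Delta=\Pi(1,0)-\Pi(1,1)$. From (\ref{Pi}),
$U(1,0)\simeq2\eps(1-\eps/2)$, $U(1,1)/U(1,0)\simeq1+\eps\Delta$ and
$\gamma_1\simeq2\eps^2\Delta$. In general $U=O(\eps)$ and
$V=O(\eps^2)$. The convolutions in (\ref{A}) and (\ref{B}), the
product $m(1)m(Q)$, and the part of $I_{\rm F}$ not shown in
(\ref{as}) are thus $O(\eps^4)$. Once the $Q^{-4}$ tail is removed,
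only the term $-\frac12U(1,1)^2[P(1)-P(0)]$ of (\ref{DEF})
contributes. We cut the integrals at $Q=K$ and discard the terms
$\ln K$, which cancel in the sum. In units of $\gamma_1$ the
contributions are as follows.
\begin{enumerate}
\item The term $-B/\eps$ gives $-16+24\eps-8\eps\Delta$.

\item In the first term of (\ref{B}) the factor
$1/[x_1x_2x_3(x_1+x_2+x_3)]$ is symmetric in the three momenta. So
$(q_1q_2)^\eps$ may be replaced by $q_1^{2\eps}$ with a relative
error $O(\eps^2)$. The integral is then $U(1,1)^2\Delta$, which gives
$2+2\eps\Delta$. The next two terms give
$-4\eps\int_{Q<K}(x_2x_3)^{-1}=-4\eps(\ln K+\frac12)$, that is
$-2\eps$.

\item In C and E the $\sigma$-lines have zero length at this order.
Both graphs become a line in parallel with a chain of two bubbles.
Let $b_s(q)$ be the integrand of $\Pi(1,s)$. The graphs equal
$-8\eps^3$ and $-4\eps^3$, respectively, times
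\[
\int_q\int_{q'}\left[b_0(q)b_0(q')-b_1(q)b_1(q')\right]
=2\Delta\left(\ln K+\tfrac12\right)-\Delta^2 .
\]
In C the cutoff is on the ratio $q'/q$. This adds
$2\int_q(b_0-b_1)\ln q$, which vanishes by the symmetry used in
item 2. The two graphs give $-6\eps+6\eps\Delta$.

\item At $d=4$ we have $\int_{Q<K}S(p,s)=\eps p^2/2$ for $p<K$. This
acts as in (\ref{as}) with $\alpha=-\eps/2$ and $\beta=0$. Graph A
equals $\alpha(V'-\gamma_1)$, and the $s$-dependent part of D equals
$-\alpha(3\gamma_1+V')$. Together they give $2\eps$.
\end{enumerate}
The terms with $\Delta$ cancel, and the sum is $-14+18\eps$, as
required.

\paragraph{Comparison with the expansion near $d=2$.}
For $\delta=d-2\to0$ it is known that
$\eta=\delta/(n-2)+O(\delta^2)$ and $z=2+O(\delta^2)$~\cite{V,BJY}.
So we must find $\gamma_2=2\delta+O(\delta^2)$.

In this limit the one-loop integrals are dominated by the poles
$\int_ph(p)/p^2\to h(0)/\delta$. Thus $U\simeq\delta\,(q^2+s)$ and
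$Y\simeq(A_1+A_2+A_3)/(\delta A_1A_2A_3)$, where $A_1=1+s_2+s_3$,
$A_2=x_2+s_2$ and $A_3=x_3+s_3$. Put
\[
N=\frac{1}{x_2x_3}\left[\frac{4(x_2+x_3)}{1+x_2+x_3}-1\right].
\]
In units of $\delta^2$, and under the angular average,
\begin{gather*}
I_{\rm A}=1-\frac{x_2}{x_3},\qquad
I_{\rm B}=\frac{1}{x_2x_3}\left[\frac{4x_2}{1+x_2+x_3}-1-x_2\right],
\qquad I_{\rm C}=2m(1)m(Q)=\frac2{x_2},\\
I_{\rm D}=N+\frac1{x_2}+\frac1{x_3},\qquad
I_{\rm E}=\frac2{x_3},\qquad
I_{\rm F}=-\frac N2-\frac32\left(\frac1{x_2}+\frac1{x_3}\right).
\end{gather*}
The integral over ${\bf q}_2$ has poles in $\delta$ from three
regions. Their residues are fixed by the exact powers found above.
\begin{itemize}
\item At $Q\to0$, graph D behaves as $2Q^{-2}$ and F as
$-2Q^{\delta-2}$. This gives $2/\delta-1/\delta$.
\item At $q_3\to0$, graph A behaves as $-q_3^{-2}$ and the sum of D,
E, F as $2q_3^{\delta-2}$. This gives $-1/\delta+1/\delta$.
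\item At $Q\to\infty$ the sum (\ref{I}) behaves as $Q^{-2-2\delta}$
with coefficient one. This gives $1/\delta$.
\end{itemize}
The total is $\delta^2\cdot2/\delta=2\delta$, again as required.

\paragraph{Final expression.}
The static coefficient is~\cite{VPH}
\[
\frac{\eta_2}{\eta_1^2}=\left[1+\frac{2\mu(\mu-1)}{2-\mu}\right]\Psi
+\frac{\mu^2+\mu-1}{2\mu(\mu-1)}+\frac{\mu(3-\mu)}{2(2-\mu)^2}
+\frac{2\mu(\mu-1)}{2-\mu},
\]
where $\mu=d/2$,
$\Psi=\psi_0(2-\mu)+\psi_0(2\mu-2)-\psi_0(\mu-2)-\psi_0(2)$, and
$\psi_0$ is the digamma function. With $\gamma_1$ from (\ref{g1}) and
$\gamma_2$ from (\ref{main}), for $2<d<4$ we have
\begin{equation}\label{z}
z=2+\frac{\gamma_1-\eta_1}{n}+\frac{\gamma_2-\eta_2}{n^2}+O(n^{-3}).
\end{equation}
In three dimensions this reads
\begin{equation}
z\big|_{d=3}=2+\frac{4}{3\pi^2n}
+\left(\gamma_2\big|_{d=3}+\frac{512}{27\pi^4}\right)\frac1{n^2}
+O(n^{-3}).
\end{equation}
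Here $B=0$, and the functions $U$ and $Y$ are elementary. Namely,
\[
U(q,s)=\frac{2q}{\pi\arctan\big(q/\sqrt{q^2+2s}\big)},
\]
and each of the four terms of (\ref{Y}) has the form
\[
\int_p\frac{1}{p^2\,[(p-k_1)^2+m_1^2]\,[(p-k_2)^2+m_2^2]}
=\frac{\pi}{2v_1v_2\kappa}\arctan\frac{\kappa}{m_1/v_1+m_2/v_2},
\]
with $v_i=k_i^2+m_i^2$ and
$\kappa^2=({\bf k}_1/v_1-{\bf k}_2/v_2)^2$. The last formula follows
from the inversion ${\bf p}\to{\bf p}/p^2$, which turns the integral
into a bubble.

\section{Discussion}
Formula (\ref{main}) adds one order to the $1/n$-expansion of $z$ in
the whole interval between the critical dimensions. For the ratio
studied in~\cite{ANS} it gives
\[
R=\frac{\gamma_1}{\eta_1}-1
+\frac{\gamma_2\eta_1-\gamma_1\eta_2}{n\,\eta_1^2}+O(n^{-2}).
\]
The four-loop calculation found the leading term of the $1/n$
coefficient here, $4.78\,[6\ln(4/3)-1]\,\eps^2$, and the five-loop
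calculation contains the next one. Formula (\ref{main}) determines
the whole function of $d$. In particular, it gives the $1/n^2$ part
of the six-loop and of every higher coefficient of $z$ in terms of
convergent integrals. Previously only the $1/n$ part of these
coefficients was known.

We have evaluated the integral only in the two limits considered
above. We give no numerical value of $\gamma_2$ at $d=3$, we have not
compared it with the four- and five-loop numbers, and we do not
revise the five-loop estimate of $z$ for $n=1$. What remains for a
numerical value is a quadrature: at $d=3$ the graphs A, B, C and F
are at most threefold integrals of elementary functions, and D and E
are at most fivefold.

\begin{thebibliography}{99}
\bibitem{HHM} B.~I.~Halperin, P.~C.~Hohenberg, S.~Ma,
Phys. Rev. Lett. {\bf 29} (1972) 1548.
\bibitem{AV} N.~V.~Antonov, A.~N.~Vasil'ev,
Theor. Math. Phys. {\bf 60} (1984) 671.
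\bibitem{ANS} L.~Ts.~Adzhemyan, S.~V.~Novikov, L.~Sladkoff,
arXiv:0808.1347.
\bibitem{red} L.~Ts.~Adzhemyan, E.~V.~Ivanova, M.~V.~Kompaniets,
S.~Ye.~Vorobyeva, arXiv:1712.05917.
\bibitem{an} L.~Ts.~Adzhemyan, D.~A.~Davletbaeva, D.~A.~Evdokimov,
M.~V.~Kompaniets, arXiv:2512.10591.
\bibitem{five} L.~Ts.~Adzhemyan, D.~A.~Evdokimov, M.~Hnati\v{c},
E.~V.~Ivanova, M.~V.~Kompaniets, A.~Kudlis, D.~V.~Zakharov,
arXiv:2111.04719; arXiv:2201.12640.
\bibitem{Mor} O.~Morimatsu et al., arXiv:1411.1867.
\bibitem{Abe} R.~Abe, Prog. Theor. Phys. {\bf 49} (1973) 1877.
\bibitem{VPH} A.~N.~Vasil'ev, Yu.~M.~Pis'mak, J.~R.~Honkonen,
Theor. Math. Phys. {\bf 46} (1981) 104; {\bf 47} (1981) 465;
{\bf 50} (1982) 127.
\bibitem{V} A.~N.~Vasil'ev, {\it The Field Theoretic Renormalization
Group in Critical Behavior Theory and Stochastic Dynamics},
Chapman \& Hall/CRC, 2004.
\bibitem{GH} W.~Grimus, H.~H\"uffel, Z. Phys. C {\bf 18} (1983) 129.
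\bibitem{BCG} D.~Benedetti, I.~Chevyrev, R.~Gurau, arXiv:2603.10761.
\bibitem{Kul} V.~G.~Kulkarni, Networks {\bf 16} (1986) 255.
\bibitem{SSV} R.~L.~Schilling, R.~Song, Z.~Vondra\v{c}ek,
{\it Bernstein Functions}, de Gruyter, 2012, Chapters 6--7.
\bibitem{BS} M.~Beneke, V.~A.~Smirnov,
Nucl. Phys. B {\bf 522} (1998) 321.
\bibitem{BJY} R.~Bausch, H.~K.~Janssen, Y.~Yamazaki,
Z. Phys. B {\bf 37} (1980) 163.
\end{thebibliography}
\end{document}
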